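# On contractions of smooth varieties in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi:X\to Z$ be a projective birational morphism from a smooth variety to a normal one, with $-K_X$ relatively ample. For complex 4-folds, Kawamata and Andreatta–Wiśniewski determined $\varphi$ near an isolated two dimensional fiber. We prove their classification over an algebraically closed field of any characteristic. We also obtain it in every dimension $n\ge4$, provided the fiber is isolated or the two dimensional fibers lie over a set of codimension at least five. No vanishing theorem is assumed. An example in characteristic 2 shows that some restriction on the two dimensional fibers is needed.

## Introduction

By a birational *good contraction* we mean a projective birational morphism $\varphi:X\to Z$ from a smooth variety to a normal variety such that $-K_X$ is $\varphi$-ample. The first birational step in the Minimal Model Program of a smooth variety is a map of this kind.

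Over the complex numbers much is known about these maps. Mori [Mo] classified the elementary ones in dimension 3, and Ando [An1] treated one dimensional fibers. In dimension 4, Kawamata [Ka] described small contractions, and Takagi [Ta] the contractions of a divisor to a curve. Andreatta and Wiśniewski [A-W2] described a contraction of a 4-fold around any isolated two dimensional fiber. They also showed that in dimension $n\ge5$ such a fiber is a plane and $n\le6$; see the survey [A-W3]. Their proof rests on Kawamata–Viehweg vanishing and on the base point freeness theorem of [A-W1].

In positive characteristic, Kollár [Ko1] recovered Mori's list for 3-folds, and rays of length $n-1$ are treated in [A-O]. Parts of the four dimensional Program are available for $p>5$ [H-W]. We know of no counterpart of the theorems of [Ka] and [A-W2]. Their proofs do not carry over, since vanishing fails even on Fano manifolds [To].

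We replace vanishing by a numerical statement. Frobenius rescales the second coefficient of a suitably centered Hilbert polynomial. This forces every two dimensional subscheme of a two dimensional fiber to have sectional genus at most zero.

The paper has six sections. Section 1 proves this inequality and two vanishing results for top cohomology. Section 2 obtains equations for $\varphi$ from the regularity of the conormal bundle of a fiber. Section 3 contains examples. In Section 4 we find the geometric fiber up to finitely many points, by deforming reducible curves as in [A-W2, §4]. Section 5, the core of the paper, removes these points and proves the regularity of the conormal bundle. It uses duality on the exceptional divisor or, for small contractions, on the moduli space of lines. Section 6 completes the proof of the following result.

**Theorem.** *Let $\varphi:X\to Z$ be a birational good contraction of a smooth $n$-fold over an algebraically closed field of arbitrary characteristic. Let $F=\varphi^{-1}(z)_{\rm red}$ be a fiber of dimension 2. Let $Z_2\subset Z$ be the locus of fibers of dimension $\ge2$, and let $c$ be its codimension at $z$. Assume that either $F$ is isolated (that is, $c=n$) and $n\ge4$, or $c\ge5$. Then the following holds after shrinking $Z$ around $z$.*

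*The scheme theoretic fiber is $F$, the bundle $-K_X$ is $\varphi$-very ample, and $R^i\varphi_*\mathcal O_X=R^i\varphi_*K_X=0$ for $i>0$. The variety $Z$ is smooth outside $Z_2$.*

*If $\varphi$ is small, then $n=4$, the exceptional locus is $F\simeq\mathbf P^2$ with normal bundle $\mathcal O(-1)^{2}$, and the flip exists and is smooth.*

*Otherwise the exceptional locus is a divisor $E$, and $\varphi$ is the blow-up of $S=\varphi(E)$, which is smooth of codimension 2 outside $Z_2$. One of the following occurs, where $x,y$ are triples of formal functions vanishing at $z$.*

*(a) $F\simeq\mathbf P^2$ and $c\le5$. Formally, $Z$ is the hypersurface $x_0y_0+x_1y_1+x_2y_2=0$ in a smooth germ, and $S=\{x=0\}$ is smooth.*

*(b) $F\simeq\mathbf P^2$ and $c\le6$. The variety $Z$ is smooth and, formally, $S=\{x\wedge y=0\}$.*

*(c) $n=4$ and $F$ is a reduced quadric, possibly singular or reducible. The variety $Z$ is smooth and $S$ is not Cohen–Macaulay at $z$.*

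*For $n=4$ the three cases are as follows.*

| $F$ | $N^*_{F/X}$ | $Z$ at $z$ | $S$ at $z$ |
|---|---|---|---|
| $\mathbf P^2$ | $(T(-1)\oplus\mathcal O(1))/\mathcal O$ | cone over a smooth $\mathbf Q^3$ | smooth |
| $\mathbf P^2$ | $\mathcal O^{4}/\mathcal O(-1)^{2}$ | smooth | cone over a twisted cubic |
| quadric | spinor bundle from $\mathbf Q^4$ | smooth | non-normal |

In characteristic 0 the case $n=4$ is the main theorem of [A-W2], which includes that of [Ka].

One would like the complex theory of two dimensional fibers to hold in every characteristic with no hypothesis on $Z_2$. This is false. Example (3.2) has $p=2$, $n=6$ and $c=3$, and there $R^1\varphi_*K_X\ne0$ and $Z$ is not Cohen–Macaulay. We do not settle the case $c=4<n$, nor do we classify the case $c=3$.

## 0. Notation and assumptions

The ground field $k$ is algebraically closed of characteristic $p\ge0$. If $p>0$, then $\Phi$ denotes the Frobenius morphism. We put $L=-K_X$ and $G(t)=G\otimes L^t$, so that $\omega_X=\mathcal O_X(-1)$.

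The reduced fiber $F$ over $z$ has ideal $I$ and components $F_i$. We write $N^*=I/I^2$, and $\mathfrak m$ for the ideal of $z$. We take $Z$ affine and so small that no fiber has dimension greater than $\dim F$. In particular, every connected complete subscheme of $X$ is supported on a fiber. **We write $H^i(X,G)$ for the stalk $(R^i\varphi_*G)_z$.** For $i=\dim F$ this functor is right exact.

As $\varphi$ is birational, $\omega_X$ has a non-zero section. We fix one and view it as an injection
$$s:L\to\mathcal O_X .$$

We use two standard estimates [Ko2, I.2 and II.1.7].

**(0.1)** For $V$ projective, $\dim_{[g]}\mathrm{Hom}(V,X)\ge h^0(g^*T_X)-h^1(g^*T_X)$. If equality holds, this scheme is a local complete intersection at $[g]$. For a flat family of reduced projective curves over a smooth base $B$, the relative Hom scheme has dimension at least $\chi(g^*T_X)+\dim B$ at $[g]$.

**(0.2)** At a projective local complete intersection $Y\subset X$, the Hilbert scheme has dimension at least $h^0(N_{Y/X})-h^1(N_{Y/X})$.

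On $\mathbf Q^4=Gr(2,4)$ the tautological subbundle is denoted by $\mathcal S$. The spinor bundle in the table is the restriction of $\mathcal S^*$ to a linear section.

## 1. Good contractions and Frobenius: the basic tools

In this section $p>0$, and $F$ is any fiber of dimension $\delta\ge1$.

**Lemma (1.1).** *There is an integer $a$ such that, for every subscheme $Y$ supported on $F$, the sheaf $\mathcal O_Y$ has a finite filtration whose factors are quotients of the sheaves $\mathcal O_{F_i}(-a)$.*

**Proof.** Filter $\mathcal O_X/\mathfrak m\mathcal O_X$ by $\mathcal O_{F_i}$-modules. Choose $a$ so that their twists by $a$ are spanned, and refine the filtration. The property passes to quotients and extensions, and $\mathfrak m^j\mathcal O_Y/\mathfrak m^{j+1}\mathcal O_Y$ is a quotient of a sum of copies of $\mathcal O_X/\mathfrak m\mathcal O_X$. ∎

The same proof works for any projective morphism and any relatively ample bundle.

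For a coherent sheaf $G$ supported on $F$, define additive invariants $d$ and $\gamma$ by evaluating its Hilbert polynomial at $t-\frac12$:
$$P_G(t)=\chi\big(G(t-\tfrac12)\big)=d(G)\frac{t^\delta}{\delta!}+\gamma(G)\frac{t^{\delta-1}}{(\delta-1)!}+\cdots$$
We have $\gamma(G(1))=\gamma(G)+d(G)$, and $\gamma(G)\ge0$ if $\dim G<\delta$. For $\delta=1$, $\gamma=\chi-d/2$. For $\delta=2$, $\gamma(G)=\chi(G)-\chi(G(-1))$ is an integer. We write $\gamma(Y)$ for $\gamma(\mathcal O_Y)$.

**Proposition (1.2).** *If $Y$ is a subscheme of dimension $\delta$ supported on $F$, then $\gamma(Y)>0$.*

**Proof.** The bundle $\Phi_*\mathcal O_X$ has rank $p^n$. By Grothendieck–Riemann–Roch its rational first Chern class is $\frac12p^{n-1}(p-1)K_X$. Hence
$$\chi\big((\Phi^*G)(pt)\big)=\chi\big(G(t)\otimes\Phi_*\mathcal O_X\big)=p^n\chi\big(G(t-\tfrac{p-1}{2p})\big)+O(t^{\delta-2}).$$
In other words, $P_{\Phi^*G}(t)=p^nP_G(t/p)+O(t^{\delta-2})$. So Frobenius multiplies the ratio $\gamma/d$ by $p$.

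By (1.1) this ratio is bounded below on the structure sheaves of $\delta$-dimensional subschemes. Applying the bound to $\mathcal O_{Y_j}=\Phi^{j*}\mathcal O_Y$ gives $\gamma(Y)\ge0$ for every $Y$.

For $j\gg0$ the image of $s$ in $\mathcal O_{Y_j}$ has dimension $\delta$. We get a sequence $0\to\mathcal O_{Y'}(1)\to\mathcal O_{Y_j}\to\mathcal O_{Y''}\to0$ with $d(Y')>0$. Thus $\gamma(Y_j)>0$, and so $\gamma(Y)>0$. ∎

Now let $\delta=2$. Call a coherent sheaf $G$ on $X$ *semipositive* if $\mathrm{Hom}(\Phi^{j*}G,\mathcal O_{F_i}(-1))=0$ for all $j\ge0$ and all two dimensional $F_i$. This holds, for instance, if $G$ is a nef bundle on the general member of a family of curves covering each $F_i$.

**Lemma (1.3).** *We have $H^2(X,G(-1))=0$ in each of the following cases:*

*(a) $G=I_Y$, where $Y$ is two dimensional, supported on $F$, and $\gamma(Y)=1$;*

*(b) $G$ is semipositive.*

**Proof.** By right exactness and Nakayama's lemma, $H^2(X,G')=0$ if and only if $H^2(G'/\mathfrak mG')=0$.

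(a) If the group is non-zero, Serre duality gives a non-zero map $I_Y(-1)\to\omega_{Y'}$ for some $Y'$ supported on $F$. Let $Q(-1)$ be its image. Then $Q=I_Y/I_{Y''}$ for some $Y''$, so $\gamma(Q)=\gamma(Y'')-1\ge0$.

Put $Q'=\mathcal Hom(Q(-1),\omega_{Y'})$. Since $Q$ is pure of dimension 2, duality shows that $P_{Q'}(t)-P_Q(-t)$ is constant. Hence $\gamma(Q')\le0$. But the inclusion $Q(-1)\subset\omega_{Y'}$ is a section of $Q'$ which generates it at its generic points. So $\gamma(Q')>0$ by (1.2), a contradiction.

(b) Choose $m\ge1$ so that $\omega_{F_i}(a+1-m)$ embeds in $\mathcal O_{F_i}(-1)$ for all two dimensional $F_i$. By (1.1) and Serre duality, $H^2(X,(\Phi^{j*}G)(m-1))=0$ for all $j$. Since $X$ is smooth, multiplication by $s^m$ followed by the trace is a surjection $\Phi^j_*(\omega_X(m))\to\omega_X$ for $j\gg0$. Tensor it with $G$ and use right exactness. ∎

## 2. Generalities on fibers with regular conormal bundle

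Here $p$ is arbitrary. Suppose that $(F,L)$ is a line, a plane or a reduced quadric surface. Suppose also that the bundle $N^*$ is *regular*, meaning that $H^i(N^*(-i))=0$ for $i>0$. The first lemma is a version of the Castelnuovo–Mori argument; compare [A-W2, (2.4), (5.4)].

**Lemma (2.1).** *Let $H$ be a line bundle on $X$ with $H|_F=\mathcal O_F(t)$, $t\ge0$. Then $H^i(X,I^j\otimes H)=0$ for $i>0$ and $j\ge0$. Consequently sections of $S^jN^*(t)$ lift to $I^j\otimes H$, and $I=\mathfrak m\mathcal O_X$. If $t=1$, then $H$ is $\varphi$-very ample near $z$.*

**Proof.** A regular sheaf has a linear presentation $\mathcal O_F(-1)^b\to\mathcal O_F^r\to N^*\to0$. Hence so does $S^jN^*=I^j/I^{j+1}$. The groups $H^1(\mathcal O_F(t))$, $H^2(\mathcal O_F(t))$ and $H^2(\mathcal O_F(t-1))$ vanish, so $S^jN^*(t)$ has no higher cohomology. Now apply the theorem on formal functions, and use that $N^*$ is spanned. ∎

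Let $\hat Z=\mathrm{Spec}\,\hat{\mathcal O}_{Z,z}$ and $\hat X=X\times_Z\hat Z$. Put $U=H^0(N^*)$ and $r=\dim U$, and define $M$ by
$$0\to M\to U\otimes\mathcal O_F\to N^*\to0 .$$

**Proposition (2.2).** *Let $F=\mathbf P^\delta$, with coordinates $t$, and let $A=\mathrm{Spec}\,k[[z_1,\dots,z_r]]$.*

*If $\delta=1$, then $\hat Z$ is smooth and $\hat X$ is its blow-up along a smooth center of codimension 2.*

*If $\delta=2$ and $H^0(N^*(-2))=0$, put $e=h^0(N^*(-1))$. Then $e\le2$, $r=n+e$, and $\hat Z$ is closed in $A$. There are triples $x,y$ of functions on $A$, vanishing at the origin, such that $\hat X\subset\mathbf P^2\times A$ is given by*
$$\begin{array}{ll}
x\cdot t=y\cdot t=0 & \text{if } e=0,\\
x\wedge t=0,\quad y\cdot t=0 & \text{if } e=1,\\
x\wedge t=y\wedge t=0 & \text{if } e=2.
\end{array}$$
*The linear part of these equations is the inclusion of the subbundle $M$.*

**Proof.** The bundle $M$ is 1-regular, has no sections, and has $c_1=-\delta$ by adjunction. If $\delta=1$, this gives $M=\mathcal O(-1)$. If $\delta=2$, the module $\bigoplus_j H^1(M(j))$ is $k^e$, placed in degree $-1$. By Horrocks [Ho], this module determines a bundle on $\mathbf P^2$ up to line bundle summands. Hence $M=\Omega(1)^e\oplus\mathcal O(-1)^{2-e}$.

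For any regular bundle $G$ on $F$, the map
$$H^0(G)\otimes S^jU\to H^0(G\otimes S^jN^*)\tag{2.2.1}$$
is onto. Indeed, the kernel of $S^jU\otimes\mathcal O\to S^jN^*$ is the cokernel of $M^{\otimes2}\otimes S^{j-2}U\to M\otimes S^{j-1}U$. Moreover $H^1(G\otimes M)=H^2(G\otimes M^{\otimes2})=0$, because regularity of bundles on $\mathbf P^\delta$ is subadditive under tensor product.

Lift the $t_i$ to sections of $L$, and a basis of $U$ to functions $z_i$. By (2.2.1) for $G=\mathcal O$, every function on $\hat X$ is a power series in the $z_i$. So $\hat Z\subset A$ and $\hat X\subset\mathbf P^\delta\times A$.

The inclusion of $M$ is an element of $H^0(M^*)\otimes U$, and its pull-back to $\hat X$ vanishes modulo $I^2$. By (2.2.1) for $G=M^*$, we can correct it degree by degree to an element $\sigma\in H^0(M^*)\otimes k[[z]]$ vanishing on $\hat X$. Since $M$ is a subbundle, the zero scheme of $\sigma$ is non-singular along $F$, of dimension $\delta+r-\mathrm{rk}\,M=n$. It therefore equals $\hat X$. Writing out $\sigma$ gives the equations. For $\delta=1$ it is $x_0t_0+x_1t_1$, with $x_0,x_1$ part of a coordinate system. ∎

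## 3. Good contractions: examples

**Example (3.1).** Let $x,y$ be the coordinates of $\mathbf A^6$. Each system in (2.2) then defines the total space of a bundle on $\mathbf P^2$ with $c_1=-2$. Its projection to $\mathbf A^6$ gives a good contraction of a $(6-e)$-fold with an isolated fiber $\mathbf P^2$.

To get 4-folds, add the equation $y_0=x_0$ if $e=1$, and the equations $y_0=x_1$, $y_1=x_2$ if $e=0$. The blow-up of two planes meeting at one point of $\mathbf A^4$ has a quadric fiber. Thus the examples of [A-W2, (3.1)] realize every row of the table over every field.

**Example (3.2). A contraction in characteristic 2 whose target is not Cohen–Macaulay.** Let $p=2$, and let $H$ be the Plücker class on $Gr(2,4)$. Let $Y$ be the bundle of lines in $\Phi^*\mathcal S\subset k^4\otimes\mathcal O$. This is the Fano 5-fold studied by Totaro [To]. It has a projection $\psi:Y\to\mathbf P^3$, and $-K_Y=2H+2\xi$, where $\xi=\psi^*\mathcal O(1)$.

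A fiber of $\psi$ is the Frobenius preimage of a plane in $Gr(2,4)$ with conormal bundle $\Omega(1)$. So $\psi$ is flat, and the structure sheaf of a fiber is filtered by the sheaves $\mathcal O$, $\Omega(1)$, $\mathcal O(-1)$ on $\mathbf P^2$. It follows that
$$\psi_*\mathcal O_Y=\mathcal O,\qquad R^i\psi_*\mathcal O(jH)=0\quad(i>0,\ j\ge0),\qquad R^1\psi_*\mathcal O(-H)\ne0 .$$

Let $X$ be the total space of $\mathcal O_Y(-H)$, and consider
$$\varphi:X\to Z=\mathrm{Spec}_{\mathbf P^3}\bigoplus_{j\ge0}\psi_*\mathcal O(jH).$$
Since $-K_X=H+2\xi$, this is an elementary good contraction of a smooth 6-fold. It contracts the divisor $Y$ to $\mathbf P^3$, and its non-trivial fibers are planes of multiplicity four.

We have $R\varphi_*\mathcal O_X=\mathcal O_Z$, so $R\varphi_*\omega_X[6]$ is the dualizing complex of $Z$. But a twist of $R^1\psi_*\mathcal O(-H)$ is a summand of the direct image of $R^1\varphi_*\omega_X$ on $\mathbf P^3$. Hence $R^1\varphi_*\omega_X\neq 0$ and $Z$ is not Cohen–Macaulay.

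## 4. The geometric fiber

In this section and the next, $p>0$ and the hypotheses of the Theorem hold. Thus $c\ge5$ or $c=n=4$. We shrink $Z$ so that $\dim Z_2=n-c$, and so that $Z_2=\{z\}$ if $c=n$.

**Lemma (4.1).** *A one dimensional fiber is a line, and near it $\varphi$ is the blow-up of a smooth variety along a smooth center of codimension 2. It supports no curve with Hilbert polynomial $2t+1$.*

**Proof.** For the reduced fiber, (1.2) gives $1-p_a>d/2$. So it is a line, and its conormal bundle has degree 1. A quotient $\mathcal O(b)$ of that bundle defines a double line with $\gamma=b+1$, so $b\ge0$. Hence the conormal bundle is regular and (2.2) applies. A curve with Hilbert polynomial $2t+1$ has $\gamma=0$. ∎

**(4.2) Counting curves.** Let $C$ be $\mathbf P^1$ or a nodal union of two copies of $\mathbf P^1$. Let $g:C\to F$ be birational onto a curve of degree $d$. Deform $g$, allowing the node to be smoothed. By (0.1), the images form a family of dimension at least $d+n-3$.

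If $d\ge2$, then by (4.1) the nearby curves lie over $Z_2$. Hence *those contained in $F$ form a family of dimension at least $d+c-3\ge d+1$.* For $d=1$ the same holds unless $g$ deforms to a one dimensional fiber.

For $d\ge2$ we only use curves of which each component has a point lying on just one $F_i$. Nearby curves in $F$ then stay in the same $F_i$. In particular, a node joining curves in different $F_i$ cannot be smoothed inside $F$.

**Lemma (4.3).** *Let $V_i\to F_i$ be the normalization of a two dimensional component. It is an isomorphism outside a finite set, and $\gamma(F_i)=1$. The pair $(V_i,L)$ is a plane or, only if $n=4$, an irreducible quadric.*

**Proof.** Let $\Sigma$ be the minimal resolution of $V_i$. By (1.2) and Riemann–Roch,
$$1\le\gamma(F_i)\le\gamma(\mathcal O_{V_i})=-\tfrac12(K_\Sigma+L)\cdot L .$$
So $K_\Sigma+L$ is negative on a $K_\Sigma$-negative extremal ray. By minimality this ray is not spanned by a $(-1)$-curve. Hence $\Sigma$ is either $\mathbf P^2$ with $L$ of degree 1 or 2, or a scroll over a curve of genus $g$.

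The right hand side above equals 1 in the first case and $1-g$ in the second. So $g=0$ and both inequalities are equalities. Thus $\mathcal O_{V_i}/\mathcal O_{F_i}$ has finite length.

Now we apply (4.2). On the Veronese surface, curves of degree 2 depend on only 2 parameters, so it does not occur. Let $\Sigma=\mathbf P(\mathcal O(a)\oplus\mathcal O(b))$ with $0\le a\le b$ and $L$ tautological.

- If $a\ge1$ and $b\ge2$, the irreducible curves of degree $b$ are sections, and they depend on $b-a+1\le b$ parameters.
- If $a=0$ and $b\ge3$, the curves of degree 2 on the cone $V_i$ are pairs of rulings, and they depend on 2 parameters.

Both are impossible, so only the plane and the quadrics remain. Conics on a quadric depend on 3 parameters, which forces $c=4$. ∎

**Proposition (4.4).** *There is a finite map $\nu:V\to F$ which is an isomorphism outside a finite set, such that $(V,\nu^*L)$ is a plane or, only if $n=4$, a reduced quadric in $\mathbf P^3$.*

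**Proof.** A one dimensional component of $F$ is rational. Indeed, precompose its normalization with a high power of Frobenius. As in Mori's argument, the resulting map deforms with a general point fixed, necessarily inside that component. But pointed maps onto a curve of positive genus are rigid.

*No two components meet in a non-empty finite set.* Otherwise choose a common point, and in each of the two components a rational curve through it. For a one dimensional component take the component itself. For a plane, or for the vertex of a cone, take a general line. In the remaining cases take a general conic. Such curves through a finite set depend on no more parameters than their degree. So the union contradicts (4.2). In particular $F$ has pure dimension 2.

Suppose that $F_1$ meets $F_2$. The sequence
$$0\to\mathcal O_{F_1\cup F_2}\to\mathcal O_{F_1}\oplus\mathcal O_{F_2}\to\mathcal O_{F_1\cap F_2}\to0$$
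and (1.2) show that $\gamma(F_1\cup F_2)=1$, and that the one dimensional part $\Gamma$ of the scheme $F_1\cap F_2$ has degree 1.

If $V_1$ were a quadric, we could take a general line of $V_1$ meeting $\Gamma$ and attach to it a curve in $F_2$ as above. Lines on a quadric depend on one parameter, so this contradicts (4.2). Hence $V_1$ and $V_2$ are planes. Pairs of incident lines, one in each plane, depend on 3 parameters, so $n=4$.

Suppose that a third component $F_3$ meets $F_2$. Two lines in $V_2$ intersect, so $F_3$ also meets $F_1$. The same sequence shows that the one dimensional part of $(F_1\cup F_2)\cap F_3$ has degree 1. Thus all three components contain $\Gamma$, and at its general point their tangent planes span $T_X$. On the normalization of $\Gamma$, the bundle $T_X$ is then generically generated by the ample bundles $T_{V_i}$. So it has degree at least 4, whereas its degree is $L\cdot\Gamma=1$.

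So either $F$ is irreducible, or we obtain $V$ by gluing two planes along the normalization of $\Gamma$. ∎

The curves of degree 1 in $F$ are the images of the lines of $V$. Let $E$ be the closure of the union of the one dimensional fibers. It is a reduced divisor or empty. We shrink $Z$ so that all its components meet $F$.

**Lemma (4.5).** *If $E\ne\emptyset$, then $\nu^*\mathcal O_X(-E)=\mathcal O_V(1)$ and $F\subset E$. If $E=\emptyset$, then $n=4$ and $V=\mathbf P^2$.*

**Proof.** One dimensional fibers have intersection $-1$ with $E$. If $c\ge5$, or if $V$ is an irreducible quadric, every line of $V$ deforms to such a fiber by (4.2). If $V$ consists of planes and $E\ne\emptyset$, some line of $V$ is a limit of such fibers, and $\mathrm{Pic}\,V=\mathbf Z$. This proves the first statement.

It remains to exclude a pair of planes when $E=\emptyset$ and $n=4$. In that case the scheme of maps $\mathbf P^1\to X$ of degree 1 has dimension 5, so it is a local complete intersection by (0.1). It has two components, and they meet in codimension 2. This is impossible, because a Cohen–Macaulay scheme is locally connected in codimension 1 [Ha]. ∎

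## 5. The scheme theoretic fiber

By (2.1), the next result implies that the scheme theoretic fiber is reduced.

**Theorem (5.1).** *The map $\nu$ is an isomorphism, and $N^*$ is regular.*

### The divisorial case

Assume that $E\ne\emptyset$.

**Lemma (5.2).** *If $Y$ is supported on $F$ and $H^2(X,I_Y(-1))=0$, then $H^1(\mathcal O_{Y\cap E}(-1))=0$.*

**Proof.** The ideal of $Y\cap E$ in $E$ is a quotient of $I_Y$. So it suffices to show that $H^1(X,\mathcal O_E(-1))=0$.

Outside $Z_2$, the divisor $E$ is a $\mathbf P^1$-bundle, and $\mathcal O_E(E)$ has degree $-1$ on its fibers. Hence the complex $R\varphi_*\mathcal O_E(E)$ is supported on $Z_2$. Its cohomology lies in degrees $\le2$. So its Grothendieck dual has cohomology in degrees $\ge-2-(n-c)$. Since $\omega_E=\mathcal O_E(E)(-1)$, this dual is $R\varphi_*\mathcal O_E(-1)[n-1]$. Therefore $H^i(X,\mathcal O_E(-1))=0$ for $i<c-3$.

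We gain one more degree. The bundle $\mathcal O_X(E)(1)$ is trivial on $V$, hence semipositive. By (1.3)(b), $H^2(X,\mathcal O_E(E))=0$. So the vanishing holds for $i<c-2$, in particular for $i=1$. ∎

**Corollary (5.3).** *The map $\nu$ is an isomorphism, and $H^2(N^*(-1))=0$.*

**Proof.** We have $\gamma(F)=1$, so $H^2(X,I(-1))=0$ by (1.3)(a). This gives the second claim, and $H^1(\mathcal O_F(-1))=0$ by (5.2). As $H^0(\mathcal O_V(-1))=0$, the finite length sheaf $\nu_*\mathcal O_V/\mathcal O_F$ is zero. ∎

Thus $N^*$ is a bundle. By adjunction its determinant is $\mathcal O(2)$ on a plane and $\mathcal O(1)$ on a quadric. In the latter case $N\simeq N^*(-1)$. Degrees of sheaves on $F_i$ are measured on a general hyperplane section.

**Lemma (5.4).** *If $n=4$, no Frobenius pull-back of $N^*|_{F_i}$, including $N^*|_{F_i}$ itself, has a torsion free quotient of negative degree.*

**Proof.** Suppose first that $Q$ is such a quotient of $N^*|_{F_i}$. It has rank one. The kernel of $I\to Q$ defines a scheme $Y$ with $\gamma(Y)=2+\deg Q$. So $\deg Q=-1$ and $\gamma(Y)=1$.

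The map $\mathcal O(-E)\to Q$ vanishes for degree reasons, so $Y\subset E$. By (1.3)(a) and (5.2), $H^1(\mathcal O_Y(-1))=0$, whence $H^1(Q(-1))=0$. Also $H^0(Q(-1))=0$ by degree, and $H^2(Q(-1))=0$ by (5.3). Thus $\chi(Q(-1))=0$. If $F_i$ is a plane, this forces $Q=\mathcal O(-1)$.

We show that in each case a component of $F$ moves, which is impossible for an isolated fiber.

*$F$ is a plane.* Then $N=\mathcal O(1)\oplus\mathcal O(-3)$, and $F$ moves by (0.2).

*$F=F_1\cup F_2$ and $i=1$.* Then $N^*|_{F_1}=\mathcal O(2)\oplus\mathcal O(-1)$. As in [A-W2, (2.3), (5.7)], blow up $F_2$. The ideal $I$ becomes the product of the ideals of the exceptional divisor and of the strict transform of $F_1$. So the strict transform has conormal bundle $N^*|_{F_1}(1)=\mathcal O(3)\oplus\mathcal O$. It moves by (0.2), and hence so does $F_1$.

*$F$ is an irreducible quadric.* Let $Q'$ be the kernel of $N^*\to Q$. It is reflexive of rank one and degree 3. On the cone, $Q'(-1)$ is the sheaf of a ruling. On $\mathbf P^1\times\mathbf P^1$, write $Q=I_W(a,b)$ with $W$ finite and $a+b=-1$. Then $0=\chi(Q(-1))=ab-\mathrm{length}\,W$, so $ab=0$, and again $Q'(-1)$ is the sheaf of a ruling. Hence $\chi(N)=\chi(Q'(-1))=2$. Since $H^2(N)=0$ by (5.3), $F$ moves.

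For the pull-backs we use the argument of [M-R]. Let $G$ be a rank two bundle of positive degree on $F_i$, and suppose that $\Phi^*G$ has a quotient $Q$ of negative degree, with kernel $Q'$. A global vector field, acting through the canonical connection, induces a linear map $Q'\to Q$ on the smooth locus. This map is zero by degrees. Since $F_i$ is toric, global vector fields span its general tangent space. So $Q'$ is horizontal. By Cartier descent, $G$ has a quotient of negative degree. The lemma follows by induction. ∎

For higher rank we need an analogue of the inequalities of Nakayama [Na] and Ando [An2] for exceptional curves.

**Lemma (5.5).** *Let $F=\mathbf P^2$ and let $\ell\subset F$ be a general line. Then $h:=h^0(N|_\ell(-1))\le1$.*

**Proof.** Suppose that $h>0$. Blow up $X$ along the intersection of two general very ample divisors. The preimage $F'$ of $F$ is the blow-up of $F$ at finitely many points, and its conormal bundle is the pull-back of $N^*$. Let $x$ be one of these points; it is a general point of $F$.

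On each infinitesimal neighborhood of $F'$, the exceptional divisor falls into disjoint pieces. Let $D$ be the piece over $x$, and put $\Lambda=L(-D)$. On $F'$, this bundle defines the base point free pencil of lines through $x$.

For $G$ supported on $F'$, put $\kappa(G)=\chi(G)-\chi(G\otimes\Lambda^{-1})$, and let $\mu(G)$ be the length of $G$ at the generic point of $F'$. If $G$ is an $\mathcal O_{F'}$-module, then $\kappa(G)=\chi(G|_\ell)$ for a general $\ell$ in the pencil. Hence $\kappa(G\otimes L)=\kappa(G)+\mu(G)$. By (1.1) and the remark following it, there is a constant $C$ such that $\kappa(\mathcal O_Y)\ge-C\mu(\mathcal O_Y)$ for all $Y$ supported on $F'$.

The negative part of $N^*$ on the generic member of the pencil extends to a torsion free quotient $Q$ of $N^*$ on $F'$, with kernel $Q'$. On $\ell$ these sheaves have degrees $-h$ and $h+2$. Define
$$J_0=\mathcal O,\qquad J_1=I_{F'},\qquad J_2=\ker(J_1\to Q),\qquad J_m=J_2J_{m-2}.$$
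Outside a finite set, this is the monomial filtration in which the normal coordinates from $Q$ have weight 1 and those from $Q'$ have weight 2. There $\mathcal O/J_m$ is filtered by the bundles $S^aQ\otimes S^bQ'$ with $a+2b<m$.

Let $\lambda(m)=\mu(\mathcal O/J_m)$. It is asymptotic to a positive multiple of $m^{n-2}$. Among the monomials of weight $<m$, a variable of weight $w$ has mean exponent $\frac{m}{w(n-1)}+O(1)$. Therefore
$$\kappa(\mathcal O/J_m)=\lambda(m)\left(\frac{m}{n-1}\Big(-h+\frac{h+2}{2}\Big)+O(1)\right).$$

On the other hand, $s$ vanishes on $F$. Let $w\ge1$ be its weight at the generic point of $F'$. Filter $\mathcal O/J_m$ by the images of the powers of $s$. The image of $s^j$ has generic length $\lambda(m-jw)$, and the $j$-th factor has the form $\mathcal O_{Y_j}\otimes L^j$. So
$$\kappa(\mathcal O/J_m)\ge\sum_j(j-C)\mu(\mathcal O_{Y_j})=\sum_{j\ge1}\lambda(m-jw)-C\lambda(m).$$
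The right hand side is asymptotic to a positive multiple of $m^{n-1}$. Hence $h<2$. ∎

**Lemma (5.6).** *If $c\ge5$, then $N^*$ is nef on a general line of $F$.*

**Proof.** Otherwise $h=1$. A quotient $N^*|_\ell\to\mathcal O(-1)$ defines a double line $C\not\subset F$. It is a local complete intersection with Hilbert polynomial $2t+1$ and $h^0(\mathcal O_C)=1$. By (0.2) it moves in a family of dimension at least $\chi(N_{C/X})=n-1$. By (4.1) the nearby curves lie over $Z_2$. So those supported on $F$ depend on at least $c-1\ge4$ parameters.

These curves are Cohen–Macaulay and are not subschemes of $F$. Hence they are double structures on lines $\ell'$ near $\ell$, given by quotients $N^*_{\ell'/X}\to\mathcal O(-1)$. As $h^0(N_{\ell'/X}(-1))=2$, they depend on only 3 parameters, a contradiction. ∎

**Proof of (5.1) when $E\ne\emptyset$.** Put $G_j=\Phi^{j*}(N^*|_{F_i})$. By (5.4) and (5.6), $G_j$ has no quotient of negative degree. So there is no non-zero map $G_j\to G_j^*(-1)$. Since $I^2|_{F_i}$ is a quotient of $G_0\otimes G_0$, the sheaf $I^2$ is semipositive.

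Let $Y$ be defined by $I^2$. By (1.3)(b) and (5.2), $H^1(\mathcal O_{Y\cap E}(-1))=0$. Let $B$ be the image of $\mathcal O_F(-E)$ in $N^*$. The ideal of $F$ in $Y\cap E$ is $N^*/B$, so $H^1((N^*/B)(-1))=0$. Moreover $B(-1)$ is zero or the structure sheaf of a union of components of $F$. Hence $H^1(N^*(-1))=0$.

If $F$ is a plane, $H^2(N^*(-2))$ is dual to $\mathrm{Hom}(N^*,\mathcal O(-1))=0$. If $F$ is a quadric, it is dual to $H^0(N)$. This group vanishes by (0.2), because $H^1(N)=H^1(N^*(-1))=0$ and $F$ does not move. ∎

### The small case

Assume now that $E=\emptyset$. Then $n=4$, $V=\mathbf P^2$, and all complete curves of $X$ lie in $F$. Let $N_\nu$ be the cokernel of $d\nu:T_V\to\nu^*T_X$. It is torsion free of rank 2, with $c_1=-2$. Its dual $N_\nu^*$ is a bundle which agrees with $N^*$ outside a finite set.

**Lemma (5.7).** *If $d\nu$ is nowhere zero, then $\nu$ is an embedding.*

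**Proof.** By assumption, only finitely many subschemes $\xi\subset V$ of length 2 are collapsed by $\nu$ to a reduced point. Suppose that there is one. Collapsing $\xi$ on the line which it spans gives a nodal or cuspidal cubic $C_\xi$, with a map of degree 1 to $X$. By (0.1), the space of pairs consisting of an integral plane cubic and a map of degree 1 to $X$ has dimension at least $9+1$.

Any such map is birational onto the image of a line of $V$. So, up to isomorphism, it is one of the finitely many maps $C_\xi\to X$. But the embeddings of $C_\xi$ in $\mathbf P^2$ depend on $1+8$ parameters, a contradiction. ∎

**Lemma (5.8).** *We have $H^0(N_\nu^*(-3))=0$.*

**Proof.** Suppose that $\mathcal O(b)\subset N_\nu^*$ is saturated, with $b\ge3$. The quotient $Q$ defines a double structure on $F$ with $\gamma=4-b$. So $b=3$. On a general line, $T_X(j)$ for $j\ge3$ and $N^*(2)$ are then nef. By (1.3)(b),
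$$H^2(X,T_X(j-1))=0\quad(j\ge3),\qquad H^2(X,I(1))=0 .$$

We use the Cartier operator, as in [Hr]. The kernel of the trace $\Phi_*\omega_X\to\omega_X$ is a quotient of $\Phi_*\Omega^3_X=\Phi_*(T_X(-1))$. So $H^1(X,\omega_X(pm))\to H^1(X,\omega_X(m))$ is onto for $m\ge2$. By Serre vanishing, $H^1(X,L)=0$.

It follows that $H^1(\mathcal O_F(1))=0$. Hence $\nu_*\mathcal O_V/\mathcal O_F$ has length at most $h^0(\mathcal O_V(1))=3$.

Suppose that $d\nu$ vanishes at $v$. Then the image of $\mathcal O_X$ in the 10-dimensional algebra $\mathcal O_{V,v}/\mathfrak m_v^4$ is spanned by $1$ and four coordinates. The length above would then be at least 5. So $d\nu$ is nowhere zero, and $F=V$ by (5.7).

Let $J=\ker(I\to Q)$. On $F=\mathbf P^2$ we have
$$0\to I^2/IJ\to J/IJ\to\mathcal O(3)\to0 .$$
The first term maps to its double dual $\mathcal O(-2)$, isomorphically outside a finite set. The pushed out extension splits, since $H^1(\mathbf P^2,\mathcal O(-5))=0$. We obtain a map $J\to\mathcal O_F(-2)$ which is onto outside a finite set. Its kernel defines a triple structure with $\gamma=1+0-1=0$, contrary to (1.2). ∎

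The next proposition completes the proof of (5.1).

**Proposition (5.9).** *The map $\nu$ is an embedding and $N=\mathcal O(-1)^2$.*

**Proof.** By (5.8) and duality, $H^0(N_\nu^{**}(-1))=0$ and $H^2(N_\nu)=0$. Every deformation of $\nu$ is a normalization of $F$. So $\mathrm{Hom}(V,X)$ has dimension $8=\chi(T_V)$ at $\nu$, and (0.1) gives
$$\chi:=\chi(N_\nu)\le0 .$$
The restriction of $N_\nu$ to a line has Euler characteristic 0, so also $\chi(N_\nu(-1))=\chi$.

Let $\mathcal H$ be the moduli space of lines in $X$. It is the quotient of the scheme of degree one maps $\mathbf P^1\to X$ by the free action of $PGL_2$. Let $P$ be the dual plane of $V$, and let $\rho$ and $\pi$ be the projections of the flag variety to $V$ and $P$. Put $K=R\pi_*\rho^*N_\nu$.

The map $P\to\mathcal H$ is bijective. On tangent spaces it is injective, with cokernel $H^0(N_\nu|_\ell)$ at $\ell$. So $P$ is a closed subscheme of $\mathcal H$, with nilpotent ideal $J$.

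The space $\mathcal H$ has the expected dimension 2. Therefore it is a local complete intersection, and the standard obstruction theory for maps [B-F] is its cotangent complex. Along $P$ the dual complex is an extension of $K$ by $T_P$. Consequently
$$\omega_{\mathcal H}|_P=\omega_P\otimes(\det K)^{-1},$$
and $J/J^2$ is the zeroth cohomology sheaf of $K^\vee$.

The equation of the flag variety in $V\times P$ presents $K$ as the cone of
$$R\Gamma(N_\nu(-1))\otimes\mathcal O_P(-1)\to R\Gamma(N_\nu)\otimes\mathcal O_P .$$
So $\det K=\mathcal O_P(\chi)$. Since $H^0(N_\nu(-1))=0$, we also get an exact sequence
$$\mathcal O_P(1)^b\to J/J^2\to H^0(N_\nu)^*\otimes\mathcal O_P\to0 .\tag{5.9.1}$$
Thus $J/J^2$ is spanned on lines of $P$, and so is each $J^j/J^{j+1}$. In particular $c_1(J^j/J^{j+1})\ge0$.

Let $m$ be the multiplicity of $\mathcal H$. A power of $\mathcal O_P(1)$ extends to $\mathcal H$, so we may consider the Hilbert polynomial of $\mathcal H$ with respect to $\mathcal O_P(1)$. By Serre duality its linear coefficient is $m(3+\chi)/2$. Computing it from the $J$-adic filtration instead, we find
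$$\sum_jc_1(J^j/J^{j+1})=m\chi/2\le0 .$$
Hence $c_1(J/J^2)=0$, and the first map in (5.9.1) has image of finite length. This means that, for all but finitely many lines, the injection $H^0(N_\nu)\to H^0(N_\nu|_\ell)$ is bijective.

A non-zero section of $N_\nu$ does not vanish along a curve, because $H^0(N_\nu^{**}(-1))=0$. If $N_\nu$ were not locally free at some point, it would have torsion sections on every line through that point. These cannot come from $H^0(N_\nu)$. So $N_\nu$ is a bundle and $\nu$ is an immersion. By (5.7), $\nu$ is an embedding.

Suppose that $N$ has a non-zero section. Its cokernel embeds in $\mathcal O(-2)$, so $h^0(N)=1$. The section has no zero, since otherwise $h^0(N|_\ell)\ge2$ for every line through that zero. So $N=\mathcal O\oplus\mathcal O(-2)$ and $\chi=1$, a contradiction.

Thus $H^0(N|_\ell)=0$ for all but finitely many lines. The jumping lines form a determinantal divisor in $P$, so there are none. The bundle $N(1)$ is trivial on every line, hence trivial. ∎

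## 6. Geometry of the contraction

We now prove the Theorem.

**(6.1) Characteristic 0.** Statements (4.1), (4.4), (4.5) and (5.1) remain true for $p=0$. To see this, spread out $\varphi$, the fiber, $Z_2$ and $E$ over a finitely generated ring. Over a dense open subset of its spectrum the hypotheses persist, and the conormal sheaf, the relevant cohomology groups and the map of the fiber given by $L$ commute with base change. The conclusions hold at the closed points of this open set, hence at its generic point. From now on $p$ is arbitrary.

**(6.2) General properties.** By (5.1) and (2.1), the scheme theoretic fiber is $F$, the bundle $L$ is $\varphi$-very ample, and $R\varphi_*\mathcal O_X=\mathcal O_Z$ near $z$. Lemma (4.1) describes $\varphi$ outside $Z_2$.

If $E\ne\emptyset$, then (2.1) applies to $\mathcal O_X(-E)$. This bundle is therefore $\varphi$-very ample, and $R\varphi_*\mathcal O_X(-E)=I_S$. So $\varphi$ is the blow-up of $S$, its exceptional locus is $E$, and $R\varphi_*\mathcal O_E=\mathcal O_S$.

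In all cases below $Z$ is Cohen–Macaulay, so duality gives $R^i\varphi_*K_X=0$ for $i>0$.

**(6.3) The fiber is a plane.** If $H^0(N^*(-2))\ne0$, the spanned bundle $N^*$ is $\mathcal O(2)\oplus\mathcal O^{n-3}$. Then $F$ moves with $n-3$ parameters by (0.2), contrary to $c\ge4$. So (2.2) applies.

Formally $Z_2=\{x=y=0\}\subset A$, and $\dim A=n+e$. By Krull's theorem, $c\le6-e$.

If $e=0$, then $\hat Z=A$ and we are in case (b).

If $e=1$, the linear parts of $x_0,x_1,x_2$ are independent, because $\Omega(1)\to U\otimes\mathcal O$ is a subbundle. Outside $\{x=0\}$, the scheme $\hat X$ maps isomorphically to the hypersurface $x\cdot y=0$. So this hypersurface is reduced and equals $\hat Z$. This is case (a).

If $e=2$, then $c=n=4$.

**(6.4) Planes in dimension 4.** Here $H^0(N)=0$, since otherwise $N^*=\mathcal O\oplus\mathcal O(2)$. So $U^*\to H^0(M^*)$ is injective, and $(x,y)$ embeds $A$ in $\mathrm{Spec}\,R$, where $R=k[[x,y]]$. The image is cut out by $2-e$ equations. As $M$ is a subbundle, no non-zero combination of their linear parts lies in a fiber of $M$.

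*Case $e=2$.* The functions $x,y$ are coordinates on $A$. So $\hat Z$ is the cone over $\mathbf P^1\times\mathbf P^2$, and $\hat X$ is its small resolution with fiber $\mathbf P^2$. The other small resolution is the flip. Finite generation of $\bigoplus_j\varphi_*\omega_X^j$ and smoothness of its Proj can be checked after completion. So the flip exists over $Z$ and is smooth.

*Case $e=1$.* Write the equation as $a\cdot x+b\cdot y$, with $a,b\in R^3$. The condition on its linear part says that $a\cdot b$ is a unit. Let $g\in GL_3(R)$ have first row $a$, and let its other rows be a basis of $b^\perp$. Replace $x$ by $gx$ and $y$ by $-(a\cdot b)\,{}^tg^{-1}y$. The function $x\cdot y$ changes by a unit, and the equation becomes $x_0=y_0$. Thus
$$\hat Z=\{x_0^2+x_1y_1+x_2y_2=0\},\qquad N^*=(T(-1)\oplus\mathcal O(1))/\mathcal O .$$

*Case $e=0$.* Here $N^*=\mathcal O^4/\mathcal O(-1)^2$. Write the two equations as linear forms in $x,y$ with coefficients in $R$. They give a pencil of $2\times3$ matrices over $R$, and the condition says that this pencil has constant rank 2. So it defines an exact sequence on $\mathbf P^1_R$:
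$$0\to\mathcal O(-1)^2\to\mathcal O^3\to\mathcal O(2)\to0 .$$
Taking sections shows that this is the evaluation sequence of $\mathcal O(2)$. Hence all such pencils are equivalent under row and column operations over $R$. We may therefore take the equations to be $y_0=x_1$ and $y_1=x_2$. Then $S$ is the cone over a twisted cubic.

**(6.5) The fiber is a quadric.** By regularity and duality, $N\simeq N^*(-1)$ has no cohomology, and neither does its Serre dual $N^*(-2)$. So $\chi(N^*(t))=2(t+1)(t+2)$ and $\dim U=4$.

The sections of $N^*$ give a map $f:F\to\mathbf Q^4$ with $f^*\mathcal S^*=N^*$. It is defined by a base point free subsystem of $|\mathcal O_F(1)|$. So either it embeds $F$ as a linear section, or it maps $F$ onto a plane. On a plane, $\mathcal S^*$ is either $T(-1)$, which has only three sections, or $\mathcal O\oplus\mathcal O(1)$, which would give $H^0(N)\ne0$. Hence $F$ is a linear section and $N^*$ is the spinor bundle.

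The lines parametrized by $F$ cover $\mathbf P^3$, so $S^jU\to H^0(S^jN^*)$ is injective. By the proof of (2.1), the target has dimension $\chi(S^jN^*)$. This number is the same for all two dimensional linear sections of $\mathbf Q^4$. On the section formed by the lines meeting two skew lines, $\mathcal S^*=\mathcal O(1,0)\oplus\mathcal O(0,1)$, and the number is $\binom{j+3}{3}$. So the map is bijective. As in (2.2), four functions generate $\hat{\mathcal O}_{Z,z}$, and $Z$ is smooth at $z$.

Finally, by (6.2) the dualizing complex of the surface $S$ is $R\varphi_*\omega_E[3]$. The sheaf $R^2\varphi_*\omega_E$ surjects onto $H^2(\mathcal O_F(-2))\ne0$. So $S$ is not Cohen–Macaulay at $z$, and in particular it is not normal. This completes the proof of the Theorem. ∎
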